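\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Nonlocal operators in ergodic media]{Generalized Principal Eigenvalues of Nonlocal Operators in Stationary Ergodic Media with Applications to Noncooperative KPP Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cooperative nonlocal operator $\cL\phi=\mathcal J*\phi-\phi+A(x)\phi$ on $\R^N$ when $A$ is stationary ergodic. The kernels need only be integrable and bounded below near the origin. We prove that the generalized principal eigenvalue $\lambda^*$ defined by positive supersolutions equals the limit of the Dirichlet values, and also the minimum of a deterministic convex function $\Lambda$ of the exponential weight. The eigenvalue $\lambda'$ defined by bounded subsolutions is at least $\Lambda(0)$. Equality holds for all kernels in almost periodic media, and for all exponentially decaying kernels and a large class of heavy-tailed kernels in ergodic media. It does not hold in general: we construct a scalar ergodic example with $\lambda'>\Lambda(0)$. These results extend the whole-space characterization obtained by Vo and Xin for periodic media, and show that one of its identities cannot be extended without restriction. We then determine the spreading set of the associated noncooperative KPP systems, without assuming $\lambda^*>0$.

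\medskip
Keywords: Nonlocal dispersal; generalized principal eigenvalue; stationary ergodic media; almost periodic media; KPP systems.

MSC 2020: 45C05, 35B27, 35K57, 60K37, 92D25.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlocal KPP system
\begin{equation}\label{eq:KPP}
\partial_tu=\mathcal J*u-u+A(x)u-(Q(x)u)\circ u,\qquad t>0,\ x\in\R^N,
\end{equation}
and its linearization at zero,
\[
\cL\phi=\mathcal J*\phi-\phi+A(x)\phi .
\]
Here $u=(u_1,\dots,u_m)^{\mathsf T}$, $(\mathcal J*u)_i=J_i*u_i$, and $\circ$ is the componentwise product. The components represent the types of a population. They disperse according to the kernels $J_i$, grow and mutate according to $A=(a_{ij})$, and compete according to $Q$. We are interested in habitats that are statistically homogeneous but need not be periodic.

Vector inequalities are componentwise, $\one=(1,\dots,1)^{\mathsf T}$, and $B_r(x)$ is the open ball, with $B_r=B_r(0)$. Our assumptions are the following.

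\smallskip\noindent
(J) $J_i\in L^1(\R^N)$, $J_i\ge0$, $\int J_i=1$, and $J_i\ge j_0$ a.e.\ in $B_{r_0}$ for some $j_0,r_0>0$.

\smallskip\noindent
(A) $A$ takes values in a compact set $\mathcal K$ of cooperative irreducible matrices, and its entries have a modulus of uniform continuity $\varpi$.

\smallskip\noindent
(Q) $Q$ is continuous, with entries in a compact interval $[q_0,q_1]\subset(0,\infty)$.

\smallskip
Fix $\mathcal K$ and $\varpi$, and let $\Omega$ be the set of all fields satisfying (A). It is compact for locally uniform convergence, and $\R^N$ acts on it by $\tau_yA=A(\cdot+y)$. Statistical homogeneity is expressed by

\smallskip\noindent
(E) $A$ has a law $\PP$ on $\Omega$ that is invariant and ergodic under $(\tau_y)_{y\in\R^N}$.

\smallskip\noindent
A periodic or Bohr almost periodic field fits this setting, with $\PP$ the Haar measure on its hull.

Let $\mathscr A$ be the class of continuous $\phi:\R^N\to(0,\infty)^m$ for which $\mathcal J*\phi$ is finite and continuous. The whole-space generalized principal eigenvalues are
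\begin{align*}
\lambda^*&=\inf\{\lambda:\exists\phi\in\mathscr A,\ \cL\phi\le\lambda\phi\},\\
\lambda'&=\sup\{\lambda:\exists\phi\in\mathscr A\cap L^\infty,\ \cL\phi\ge\lambda\phi\}.
\end{align*}
The Dirichlet value $\lambda(l)$ is the infimum of the $\lambda$ for which some positive $\phi\in C([-l,l]^N,\R^m)$, extended by zero, satisfies $\cL\phi\le\lambda\phi$ on $[-l,l]^N$. We also set
\[
M_i(\mu)=\int J_i(z)e^{\mu\cdot z}\dd z,\qquad \cI=\{\mu\in\R^N:\max_iM_i(\mu)<\infty\}.
\]
For $\mu\in\cI$, $\cL_\mu$ denotes the operator with kernels $J_i(z)e^{\mu\cdot z}$.

\subsection{Related work}

The two eigenvalues were studied for elliptic operators by Berestycki and Rossi \cite{BR}, and for scalar nonlocal operators by Berestycki, Coville and Vo \cite{BCV}. Maillard and Tough \cite{MT} related $\lambda'$ to the global survival of branching processes, and showed that in general it differs from the growth rate of the expected population. Wu et~al.\ \cite{WFLS} treated domain approximation for systems with compactly supported kernels. Du, Fang and Ni \cite{DFN} computed the limit for homogeneous asymmetric equations on the line.

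The closest result is that of Vo and Xin \cite[Theorem~2.5]{VX}. For periodic $A$, and continuous kernels with $J_i(0)>0$ and
\begin{equation}\label{eq:decay}
J_i(z)\le C(1+|z|)^{-N-\delta_0}\qquad\text{for some }\delta_0>0,
\end{equation}
they proved
\begin{equation}\label{eq:VX}
\lambda^*=\lim_{l\to\infty}\lambda(l)=\min_\mu\lambda_L^*(\mu),\qquad \lambda'=\lambda_L^*(0).
\end{equation}
Here $\lambda_L^*(\mu)$ is the infimum of the levels at which $\cL_\mu$ has a positive periodic supersolution.

Beyond periodicity, Onyido and Shen \cite{OS} developed principal spectral theory for scalar almost periodic nonlocal operators, and Liang and Zhou \cite{LZ} treated one-dimensional almost periodic KPP equations. Tong and Zhou \cite{TZ} recently proved the analogue of the first formula in \eqref{eq:VX} for scalar almost periodic operators on $\R$, with a nonvanishing drift and all exponential moments finite. For heavy tails they obtain two-sided bounds.

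In random media, formulas involving sublinear test functions or centered cocycles are known for viscous Hamilton--Jacobi equations \cite{LS}, for one-dimensional diffusions \cite{BN}, and for random walks with finitely many steps \cite{RSY}. Armstrong and Souganidis \cite{AS} related the Dirichlet limit for weakly coupled elliptic systems to the minimum of an effective Hamiltonian. Our definition of $\Lambda$ follows these works. Averaging positive solutions over a group of translations is also classical; see Lin and Pinchover \cite{LP}.

The spreading formula goes back to G\"artner and Freidlin \cite{GF}. Vo and Xin \cite[Theorem~5.4]{VX} established it for \eqref{eq:KPP} in periodic media, ray by ray and assuming $\lambda^*>0$. Guo, Li and Liu \cite{GLL} allowed spreading sets that exclude the origin, for homogeneous scalar equations. Scalar nonlocal KPP equations in ergodic media were studied by Zhang \cite{Zh} and Zlato\v s \cite{Zl}.

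These results leave open whether \eqref{eq:VX} holds in every ergodic medium and for every kernel. We show that the first formula does and the second does not.

\subsection{Overview of results}

\begin{enumerate}
\item Spectral characterization. Theorem~\ref{thm:main} constructs a deterministic convex function $\Lambda$ with
\[
\lambda^*=\lim_{l\to\infty}\lambda(l)=\min_\mu\Lambda(\mu),\qquad\lambda'\ge\Lambda(0).
\]
This holds for systems in any dimension, with no moment, decay, symmetry or mixing condition. Equality $\lambda'=\Lambda(0)$ holds in almost periodic media for all kernels, and in ergodic media for two classes of kernels. The two classes together contain every family of radial kernels satisfying \eqref{eq:decay}. In periodic media $\Lambda=\lambda_L^*$, so \eqref{eq:VX} is a special case.

\item Failure of the second identity. Theorem~\ref{thm:counter} gives a scalar ergodic example in $\R^3$ with $\cI=\{0\}$ and $\lambda^*<\lambda'$. Its kernel satisfies all the assumptions of \cite{VX}. Hence no weighted eigenvalue that is infinite outside $\cI$ can make both formulas in \eqref{eq:VX} true. We do not classify all kernels for which $\lambda'=\Lambda(0)$ in every ergodic medium.

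\item Noncooperative dynamics. Theorem~\ref{thm:spread} identifies the spreading set of \eqref{eq:KPP} whenever $\Lambda(0)\neq0$, uniformly in the direction. It covers the case $\lambda^*\le0<\Lambda(0)$.
\end{enumerate}

Section~\ref{sec:eig} contains the first two parts and Section~\ref{sec:dyn} the third.

\section{Generalized principal eigenvalues}\label{sec:eig}

\subsection{Main results}

\subsubsection{Ergodic media}

We replace periodic test functions by functions with a prescribed exponential rate:
\[
\lambda^*(\mu)=\inf\{\lambda:\exists\phi\in\mathscr A,\ \cL\phi\le\lambda\phi,\ \log\phi_i(x)=-\mu\cdot x+o(|x|)\text{ for all }i\},
\]
with $\inf\varnothing=+\infty$. A field $\psi(x;A)$ is \emph{stationary} if it is measurable and $\psi(x;A)=\psi(0;\tau_xA)$.

For heavy tails we use a condition that compares opposite jumps. With $J=\sum_iJ_i$ and $\widehat J(z)=\int_{B_1(z)}J$, it reads
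\begin{equation}\label{eq:R}
\int_{\{J>0\}}J(z)\,\widehat J(-z)^{-\delta}\dd z<\infty\qquad\text{for some }\delta>0.
\end{equation}

\begin{theorem}\label{thm:main}
Assume (J), (A) and (E). There is a deterministic function $\Lambda$ such that, for each $\mu\in\R^N$, $\lambda^*(\mu)=\Lambda(\mu)$ almost surely. Moreover:
\begin{enumerate}
\item[(i)] $\Lambda$ is convex, lower semicontinuous, and finite exactly on $\cI$. There are $b_0,b_1,b_2>0$, depending only on $N,j_0,r_0,\mathcal K$, with $\Lambda(\mu)\ge b_0e^{b_1|\mu|}-b_2$. In particular, $\Lambda$ attains its minimum.
\item[(ii)] Almost surely, $\lambda^*=\lim_{l\to\infty}\lambda(l)=\min_\mu\Lambda(\mu)$.
\item[(iii)] If $\mu\in\cI$ and $\lambda<\Lambda(\mu)$, there is a stationary field $\psi$ that almost surely is continuous and satisfies
\[
0<\psi\le\one,\qquad\log\psi_i(x)=o(|x|),\qquad\cL_\mu\psi\ge\lambda\psi.
\]
In particular, $\lambda'\ge\Lambda(0)$ almost surely.
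\item[(iv)] Almost surely $\lambda'=\Lambda(0)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $0\in\inte\cI$;
\item[(b)] $\cI=\{0\}$ and \eqref{eq:R} holds.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:radial}
Assume (J), (A) and (E). If the kernels are radial and satisfy \eqref{eq:decay}, then $\lambda'=\Lambda(0)$ almost surely.
\end{corollary}

\subsubsection{Almost periodic media}

Here there is no exceptional set and no further condition on the kernels.

\begin{theorem}\label{thm:AP}
Assume (J). Let $A$ be almost periodic and satisfy (A), and let $\PP$ be the Haar measure on its hull. Then $A$ itself satisfies $\lambda^*(\mu)=\Lambda(\mu)$ for all $\mu$, and
\[
\lambda^*=\lim_{l\to\infty}\lambda(l)=\min_\mu\Lambda(\mu),\qquad\lambda'=\Lambda(0).
\]
Theorem~\ref{thm:main}(iii) holds for $A$, with $\inf_{i,x}\psi_i(x)>0$. For $\mu\in\cI$, $\Lambda(\mu)$ is the infimum of the $\lambda$ such that $\cL_\mu\phi\le\lambda\phi$ for some almost periodic $\phi$ that has positive infimum and every period of $A$.
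\end{theorem}

\subsubsection{Limits of the periodic theory}

\begin{theorem}\label{thm:counter}
Let $N=3$ and $m=1$. There exist a continuous, strictly positive probability density $J$, with $J(z)\le C(1+|z|)^{-4}$ and $\cI=\{0\}$, and a coefficient $A=a$ satisfying (A) and (E), such that almost surely
\[
\Lambda(0)=\lambda^*\le-1<\lambda'.
\]
\end{theorem}

In periodic media the minimizing weight is unique if the Perron root of $A(x)$ is, for instance, maximal on an open set \cite[Theorem~2.5(i)]{VX}. This statement does not extend either. The obstruction is the flat piece familiar from random homogenization \cite{AS}.

\begin{example}
Let $N=m=1$, and let $J$ be even and supported in $[-1,1]$. Suppose that $a\le0$ vanishes on arbitrarily long intervals, and that $E=\{x:a\le-1\text{ on }[x-1,x+1]\}$ has density $q>0$. Let $w'=-s$ on $E$ and $w'=0$ elsewhere, where $|s|\le\log2$.

If $a(x)>-1$, then $w$ is constant on $[x-1,x+1]$. Otherwise $J*e^w\le2e^w$ at $x$. In both cases $\cL e^w\le0$, so $\Lambda(sq)\le0$. On the other hand, the long intervals give $\lambda^*\ge\min_\mu M_1(\mu)-1=0$, by Theorem~\ref{thm:main}(ii) applied to $a\equiv0$. Thus every $|\mu|\le q\log2$ is a minimizer.
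\end{example}

\subsection{Proofs}

Fix $\beta\ge0$ so that $P(x):=A(x)+(\beta-1)I\ge I$ entrywise for all $A\in\Omega$. By irreducibility and compactness, all entries of $P(x)^m$ are at least some $\eta_0>0$. The operator
\[
T=\cL+\beta I=\mathcal J*{}+P
\]
is positive, and $\|T\|$ denotes a bound for its $L^\infty$ norm valid on all of $\Omega$.

The proofs of Theorems~\ref{thm:main} and~\ref{thm:AP} never use the unit mass of the kernels. They therefore apply to $\cL_\mu$, and to the operators $\cL^n$ with kernels $J_i\mathbf 1_{B_n}$, $n\ge r_0$. We write $\Lambda_n$ for the function associated with $\cL^n$.

\subsubsection{Regularization and averaging}

\begin{lemma}\label{lem:reg}
Given $\bar\lambda\in\R$ and $\eps>0$, there exist $K>0$ and a probability density $\rho\in C_c^1(B_1)$ with the following property. Let $A\in\Omega$, and let $\phi\ge0$ be locally bounded and Borel, with $\cL\phi\le\bar\lambda\phi$ everywhere in $B_1(x)$. Then, at $x$, the function $\psi=\rho*\phi$ satisfies
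\begin{equation}\label{eq:reg}
\psi_j\le e^K\psi_i,\qquad|\nabla\psi_i|\le K\psi_i,\qquad|(\cL\psi-\rho*\cL\phi)_i|\le\eps\psi_i
\end{equation}
for all $i,j$. The choice of $K$ and $\rho$ depends on the kernels only through $j_0$ and $r_0$.
\end{lemma}

\begin{proof}
Put $\Theta=\max\{\bar\lambda+\beta,1\}$, so that $T\phi\le\Theta\phi$ in $B_1(x)$. Dropping the convolution and iterating gives $P^m\phi\le\Theta^m\phi$. Hence
\begin{equation}\label{eq:comp}
\phi_j\le C_0\phi_i\quad\text{in }B_1(x),\qquad C_0=\Theta^m/\eta_0 .
\end{equation}
Choose $r\le\min\{1,r_0/2\}$ with $mC_0\varpi(r)\le\eps$, and take $\rho$ supported in $B_r$. The first inequality in \eqref{eq:reg} follows from \eqref{eq:comp}. So does the third, because
\[
(\cL\psi-\rho*\cL\phi)(x)=\int\rho(x-y)\bigl(A(x)-A(y)\bigr)\phi(y)\dd y .
\]
For $y\in B_r(x)$ we have $B_r(x)\subset B_{r_0}(y)$, and therefore $j_0\int_{B_r(x)}\phi_i\le\Theta\phi_i(y)$. Averaging in $y$ against $\rho(x-y)$ gives $j_0\int_{B_r(x)}\phi_i\le\Theta\psi_i(x)$. Thus $|\nabla\psi_i(x)|\le\|\nabla\rho\|_\infty\Theta j_0^{-1}\psi_i(x)$.
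\end{proof}

Suppose that $\cL\phi\le\bar\lambda\phi$ on all of $\R^N$ and that $\phi$ is not zero a.e. Then $\psi>0$ by \eqref{eq:reg}, and $\mathcal J*\psi=\rho*(\mathcal J*\phi)$ is continuous. So $\psi\in\mathscr A$. We call $\psi$ the \emph{regularization} of $\phi$. It raises the level of a supersolution by at most $\eps$ and preserves its exponential rate. Its \emph{normalized logarithm} $w=\log\psi-\log\psi_1(0)\one$ lies in the compact convex set
\[
\mathcal G_K=\{w\in C(\R^N,\R^m):w_1(0)=0,\ \operatorname{Lip}w_i\le K,\ |w_i-w_j|\le K\}.
\]
Define
\[
H_i(A,w)(x)=\frac{(\cL e^w)_i(x)}{e^{w_i(x)}}=\int J_i(z)e^{w_i(x-z)-w_i(x)}\dd z-1+\sum_ja_{ij}(x)e^{w_j(x)-w_i(x)} .
\]
This expression is convex in $w$, and it is lower semicontinuous in $(A,w)$ by Fatou's lemma. Hence
\[
\mathcal Z_{K,\lambda}=\{(A,w)\in\Omega\times\mathcal G_K:H_i(A,w)(x)\le\lambda\text{ for all }i,x\}
\]
is compact. It is invariant under $\tau_y(A,w)=(\tau_yA,\,w(\cdot+y)-w_1(y)\one)$.

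If $\Pi$ is an invariant probability on $\Omega\times\mathcal G_K$, then $x\mapsto\int w_1(x)\dd\Pi$ is additive and continuous. It thus equals $-\mu\cdot x$ for some $\mu$, which we call the \emph{slope} of $\Pi$. Let $\mathcal M_{K,\lambda}$ be the set of invariant probabilities on $\mathcal Z_{K,\lambda}$ with first marginal $\PP$. We define
\[
\Lambda(\mu)=\inf\{\lambda:\text{for some }K,\ \mathcal M_{K,\lambda}\text{ has an element of slope }\mu\}.
\]
Call $A$ \emph{generic} if $|B_R|^{-1}\int_{B_R}\delta_{\tau_yA}\dd y\to\PP$ weakly as $R\to\infty$. Almost every $A$ is generic.

We use the ergodic theorem in the following form \cite[Chapter~7]{JKO}. For an ergodic action and a bounded measurable $g$, almost surely the functions $x\mapsto g\circ\tau_{Rx}$ converge weakly in $L^2_{\rm loc}$ to the mean of $g$ as $R\to\infty$.

\begin{lemma}\label{lem:avg}
Consider the property
\begin{equation}\label{eq:slope}
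w_i(x)=-\mu\cdot x+o(|x|)\qquad\text{for all }i.
\end{equation}
\begin{enumerate}
\item[(i)] If $\Pi$ is ergodic with slope $\mu$, then \eqref{eq:slope} holds $\Pi$-almost surely. If $\psi$ is a positive stationary field whose normalized logarithm $w$ lies in $\mathcal G_K$, then the law of $(A,w)$ is invariant and ergodic, with slope $0$.
\item[(ii)] If $\mathcal M_{K,\lambda}$ has an element of slope $\mu$, then for almost every $A$ there is $w$ with $(A,w)\in\mathcal Z_{K,\lambda}$ and \eqref{eq:slope}.
\item[(iii)] If $A$ is generic and $(A,w)\in\mathcal Z_{K,\lambda}$, then $\mathcal M_{K,\lambda}\ne\varnothing$. If in addition \eqref{eq:slope} holds, then $\mathcal M_{K,\lambda}$ has an element of slope $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functions $w_1(R\,\cdot)/R$ are equi-Lipschitz and vanish at $0$. Apply the ergodic theorem to $g(A,w)=w_1(e_k)$. Almost surely, for all $\zeta\in C_c^\infty(\R^N)$,
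\[
\int R\bigl[\zeta(x-e_k/R)-\zeta(x)\bigr]\frac{w_1(Rx)}R\dd x\longrightarrow-\mu_k\int\zeta .
\]
Every locally uniform limit of $w_1(R\,\cdot)/R$ therefore has gradient $-\mu$, which gives \eqref{eq:slope}.

For a stationary field, the law of $(A,w)$ is the image of $\PP$ under an equivariant map, so it is invariant and ergodic. The law of $\log\psi_1(Rx)$ does not depend on $R$. Hence $R^{-1}\log\psi_1(Rx)\to0$ in probability, and the slope is $0$.

(ii) Disintegrate the measure as $\PP(\mathrm dA)\Pi_A(\mathrm dw)$, and put $W_A=\int w\,\Pi_A(\mathrm dw)$. Jensen's inequality gives $(A,W_A)\in\mathcal Z_{K,\lambda}$. The action is affine in $w$. By uniqueness of the disintegration, the map $A\mapsto(A,W_A)$ thus commutes almost surely with each $\tau_y$. Its law is invariant and ergodic and has slope $\mu$, so (i) applies.

(iii) Any weak limit of $|B_R|^{-1}\int_{B_R}\delta_{\tau_y(A,w)}\dd y$ belongs to $\mathcal M_{K,\lambda}$. Under \eqref{eq:slope},
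\[
|B_R|^{-1}\int_{B_R}\bigl(w_1(x+y)-w_1(y)\bigr)\dd y\longrightarrow-\mu\cdot x .
\]
Indeed, the sublinear part is $o(R)$ on the symmetric difference of $B_R$ and $B_R(x)$, whose measure is $O(R^{N-1})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(i)--(ii)}]
Lemma~\ref{lem:avg}(ii) and regularization give $\lambda^*(\mu)\le\Lambda(\mu)$ almost surely. For generic $A$, regularization and Lemma~\ref{lem:avg}(iii) give the opposite inequality. Performing the two steps in succession also shows that
\begin{equation}\label{eq:unif}
\Lambda(\mu)<\lambda\quad\Longrightarrow\quad\mathcal M_{K,\lambda+\eps}\text{ has an element of slope }\mu,
\end{equation}
where $K$ is the constant of Lemma~\ref{lem:reg} for $\lambda$ and $\eps$.

\smallskip\noindent Step 1. Convexity and growth.
Convexity of $\Lambda$ follows from Lemma~\ref{lem:avg}(ii)--(iii) and the convexity of $H$ in $w$. If $\mu\in\cI$, the test function $e^{-\mu\cdot x}\one$ gives $\Lambda(\mu)<\infty$.

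Let $\Pi\in\mathcal M_{K,\lambda}$ have slope $\mu$. By invariance, $\int(w_i(-z)-w_i(0))\dd\Pi=\mu\cdot z$. Integrating $H_i(A,w)(0)\le\lambda$ and using Jensen's inequality, we obtain
\[
\Lambda(\mu)\ge M_i(\mu)-1+\min_{\mathcal K}a_{ii}.
\]
Thus $\Lambda=+\infty$ outside $\cI$. The bound $J_i\ge j_0$ on $B_{r_0}$ gives the exponential estimate.

\smallskip\noindent Step 2. Semicontinuity and truncation.
Clearly $\Lambda_n\le\Lambda_{n+1}\le\Lambda$. We claim that
\begin{equation}\label{eq:trunc}
\mu_n\to\mu\quad\Longrightarrow\quad\Lambda(\mu)\le\liminf_{n\to\infty}\Lambda_n(\mu_n).
\end{equation}
This implies lower semicontinuity of $\Lambda$, and also $\Lambda_n\uparrow\Lambda$.

Suppose that $\Lambda_n(\mu_n)<\lambda$ along a subsequence. By \eqref{eq:unif} there are invariant probabilities $\Pi_n$, with marginal $\PP$ and slope $\mu_n$, on the sets $\mathcal Z^n_{K,\lambda+\eps}$ associated with $\cL^n$. The constant $K$ is independent of $n$. These compact sets decrease to $\mathcal Z_{K,\lambda+\eps}$, by monotone convergence. Any weak limit of $\Pi_n$ therefore lies in $\mathcal M_{K,\lambda+\eps}$ and has slope $\mu$. This proves \eqref{eq:trunc} and part (i).

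\smallskip\noindent Step 3. The Dirichlet limit.
Let $A\in\Omega$ be arbitrary. By restriction, $\lambda(l)$ is nondecreasing and at most $\lambda^*$. Take $\lambda>\lim_l\lambda(l)$, and let $\phi^l$ be a supersolution at level $\lambda$ on $[-l,l]^N$, extended by zero. On $[-l+1,l-1]^N$, the function $\rho*\phi^l$ is positive, satisfies \eqref{eq:reg}, and is a supersolution at level $\lambda+\eps$.

Along a subsequence, the normalized logarithms converge locally uniformly to some $w\in\mathcal G_K$. Fatou's lemma gives $(A,w)\in\mathcal Z_{K,\lambda+\eps}$, and regularization gives $\lambda^*\le\lambda+2\eps$. Hence $\lambda^*=\lim_l\lambda(l)$ for every $A\in\Omega$.

If $A$ is generic, Lemma~\ref{lem:avg}(iii) also gives $\min\Lambda\le\lambda+\eps$, so $\min\Lambda\le\lambda^*$. Conversely, at a minimizer $\mu_0$ we have $\lambda^*\le\lambda^*(\mu_0)=\Lambda(\mu_0)$ almost surely.
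\end{proof}

\subsubsection{Bounded subsolutions}

For $\lambda>-\beta$, define
\[
u^0=\one,\qquad u^{n+1}=\min\Bigl\{\one,\frac{Tu^n}{\lambda+\beta}\Bigr\}.
\]
The $u^n$ are positive, stationary, and jointly continuous in $(x,A)$. They decrease to a stationary field $p_\lambda$. The following lemma shows that this iteration produces either a bounded subsolution or approximate supersolutions.

\begin{lemma}\label{lem:iter}
Let $A\in\Omega$ and $\bar\lambda=\max\{\lambda,\|T\|\}$.
\begin{enumerate}
\item[(i)] We have $\cL u^n\le\bar\lambda u^n$ everywhere, and $(\cL u^n)_i(x)\le\lambda u^n_i(x)$ whenever $u_i^n(x)<1$. If $p_\lambda\equiv0$, then $u^n\to0$ locally uniformly.
\item[(ii)] If $v$ is Borel, $0\le v\le\one$ and $\cL v\ge\lambda v$, then $v\le p_\lambda$.
\item[(iii)] Let $p_\lambda\not\equiv0$ and $0<\eps<\lambda+\beta$. Then $\psi=\rho*p_{\lambda-\eps}$ satisfies $0<\psi\le\one$ and $\cL\psi\ge(\lambda-2\eps)\psi$, and its normalized logarithm lies in $\mathcal G_K$. In particular, $\lambda'\ge\lambda$.
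\end{enumerate}
\end{lemma}

\begin{proof}
If $u_i^n(x)<1$, then $u_i^{n+1}(x)<1$, and so
\[
(Tu^n)_i(x)=(\lambda+\beta)u^{n+1}_i(x)\le(\lambda+\beta)u_i^n(x).
\]
If $u_i^n(x)=1$, then $(Tu^n)_i(x)\le\|T\|u_i^n(x)$. Together with Dini's theorem this proves (i). Part (ii) follows by induction on $n$.

Passing to the limit gives $\lambda p_\lambda\le\cL p_\lambda\le\bar\lambda p_\lambda$, and likewise at level $\lambda-\eps$. By Lemma~\ref{lem:reg}, part (iii) reduces to showing that $p_{\lambda-\eps}$ is not zero a.e. Since $p_{\lambda-\eps}\ge p_\lambda$, we may assume that $p_\lambda=0$ a.e.

Choose $x_0$ with $\xi=p_\lambda(x_0)\ne0$. The convolution of $p_\lambda$ vanishes, so $P(x_0)\xi\ge(\lambda+\beta)\xi$. By continuity and $P\ge0$, we have $P(x)\xi\ge(\lambda+\beta-\eps)\xi$ on a ball around $x_0$. Apply (ii) at level $\lambda-\eps$ to the function equal to $\xi$ on this ball and to zero elsewhere. It gives $p_{\lambda-\eps}\ge\xi$ on the ball.
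\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(iii)}]
Replacing $\cL$ by $\cL_\mu$, we may take $\mu=0$. Since $T\one\ge\one$, we may assume that $-\beta<\lambda<\Lambda(0)$. The event $\{p_\lambda\equiv0\}$ is Borel and invariant. Suppose that it has probability one.

Let $w^n\in\mathcal G_K$ be the normalized logarithm of $\rho*u^n$. By Lemma~\ref{lem:avg}(i), the law $\Pi_n$ of $(A,w^n)$ is invariant with slope $0$. Fix $k$. By Lemmas~\ref{lem:iter}(i) and~\ref{lem:reg}, almost surely $H_i(A,w^n)\le\lambda+\eps$ on $B_k$ for all $i$ and all large $n$. This condition defines a closed subset of $\Omega\times\mathcal G_K$, which therefore carries every weak limit of $\Pi_n$.

As $k$ is arbitrary, such a limit lies in $\mathcal M_{K,\lambda+\eps}$ and has slope $0$. Thus $\Lambda(0)\le\lambda+\eps$, which is false for small $\eps$.

Consequently $p_\lambda\not\equiv0$ almost surely, for each $\lambda\in(-\beta,\Lambda(0))$. Lemma~\ref{lem:iter}(iii), used at a level slightly above the prescribed one, gives $\psi$. Lemma~\ref{lem:avg}(i) gives $\log\psi_i=o(|x|)$.
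\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(iv)}]
We use the following comparison, for finite Borel $\Phi$:
\begin{equation}\label{eq:MP}
\inf_{i,x}\Phi_i(x)>0,\quad\cL\Phi\le\lambda\Phi\quad\Longrightarrow\quad\lambda'\le\lambda .
\end{equation}
To see this, let $v>0$ be a bounded subsolution at a level $\lambda_1>-\beta$. Then $v\le C\Phi$, so $(\lambda_1+\beta)^nv\le T^nv\le C(\lambda+\beta)^n\Phi$ for all $n$. Hence $\lambda_1\le\lambda$.

In both cases we prove that $\lambda'\le\lambda^*(0)$ for every $A\in\Omega$. With (iii), this gives the result.

\smallskip\noindent Case (a).
Choose $\kappa>0$ with $\int J(z)e^{\kappa|z|}\dd z<\infty$. Then $H_i(A,\kappa|\cdot|\one)\le C$. Let $w=o(|x|)$ be continuous with $H_i(A,w)\le\lambda$, and let $0<\vartheta<1$. The function $(1-\vartheta)w+\vartheta\kappa|x|\one$ is bounded below. By convexity, its exponential is a supersolution at level $(1-\vartheta)\lambda+\vartheta C$. Apply \eqref{eq:MP} and let $\vartheta\to0$.

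\smallskip\noindent Case (b).
Let $\lambda>\lambda^*$, and choose $w$ with $(A,w)\in\mathcal Z_{K,\lambda}$. We turn $w$ into a bounded function by subtracting its averages over many widely separated scales.

Put $f=w_1$ and write $\Delta f=f(x-z)-f(x)$. Since $|w_i-f|\le K$, there is $C_1$ such that
\begin{equation}\label{eq:C1}
\int J(z)e^{\Delta f}\dd z\le C_1\qquad\text{for all }x.
\end{equation}
As $f$ is $K$-Lipschitz, $e^{\Delta f}\widehat J(z)\le e^KC_1$. Replacing $(x,z)$ by $(x-z,-z)$ gives
\begin{equation}\label{eq:omega}
-\Delta f\le\omega(z):=C_2-\log\widehat J(-z).
\end{equation}
We take $C_2$ so large that $\omega\ge0$. Note that $\omega(z)\to\infty$ as $|z|\to\infty$, and that $\int Je^{\delta\omega}<\infty$ by \eqref{eq:R}.

Let $f_L$ be a smooth mollification of $f$ at scale $L$. Then $|f-f_L|\le KL$ and $|D^2f_L|\le C/L$. By averaging and Jensen's inequality, $f_L$ also satisfies \eqref{eq:C1} and \eqref{eq:omega}. Moreover,
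\begin{equation}\label{eq:flat}
\|\nabla f_L\|_\infty\to0\qquad(L\to\infty).
\end{equation}
Otherwise $\nabla f_{L_k}(x_k)\to-\mu\ne0$ along some sequence with $L_k\to\infty$. Then $f_{L_k}(x_k-z)-f_{L_k}(x_k)\to\mu\cdot z$ for each $z$, and Fatou's lemma in \eqref{eq:C1} gives $\mu\in\cI$. This contradicts $\cI=\{0\}$.

Fix $0<\vartheta<1$, an integer $n\ge2/(\vartheta\delta)$, and a large $R_1$. Using \eqref{eq:flat}, choose successively $L_1,R_2,L_2,\dots,R_n,L_n$ so that
\[
R_k\|\nabla f_{L_k}\|_\infty\le\vartheta,\qquad R_{k+1}>R_k,\qquad\omega\ge2nKL_k\ \text{ outside }B_{R_{k+1}}.
\]
Set $g=n^{-1}\sum_{k=1}^nf_{L_k}$ and $\widetilde w=(1-\vartheta)(w-g\one)$. The function $\widetilde w$ is bounded.

If $|z|<R_1$, then $|\Delta g|\le\vartheta$. If $|z|\ge R_1$, let $k\le n$ be the largest index with $R_k\le|z|$. Then
\[
\Delta(f-f_{L_j})\le\begin{cases}\Delta f+\vartheta,&j>k,\\ \Delta f+\omega(z),&j=k,\\ 2KL_j\le\omega(z)/n,&j<k.\end{cases}
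\]
Averaging over $j$ gives $\Delta(f-g)\le(\Delta f)_++1+2\omega(z)/n$. Therefore
\[
\Delta\widetilde w_i\le(1-\vartheta)(\Delta f)_++\vartheta\delta\,\omega(z)+2K+1\qquad(|z|\ge R_1).
\]
By H\"older's inequality and \eqref{eq:C1},
\[
\int_{|z|\ge R_1}J_ie^{\Delta\widetilde w_i}\le e^{2K+1}\bigl(C_1+\|J\|_{L^1}\bigr)^{1-\vartheta}\Bigl(\int_{|z|\ge R_1}Je^{\delta\omega}\Bigr)^{\vartheta}.
\]
The right side is at most $\vartheta$ if $R_1$ was chosen large enough. Since $H_i+\beta$ is a sum of nonnegative terms, and $g$ does not affect the coupling terms, we conclude that
\[
H_i(A,\widetilde w)+\beta\le e^\vartheta\bigl(H_i(A,(1-\vartheta)w)+\beta\bigr)+\vartheta\le e^\vartheta\bigl((1-\vartheta)\lambda+\vartheta\|T\|+\beta\bigr)+\vartheta .
\]
Apply \eqref{eq:MP} to $e^{\widetilde w}$ and let $\vartheta\to0$. This gives $\lambda'\le\lambda^*\le\lambda^*(0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radial}]
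The set $\cI$ is convex and invariant under orthogonal maps. So either $0\in\inte\cI$ or $\cI=\{0\}$, and it suffices to check \eqref{eq:R}. The function $\widehat J$ is even. On a cube $S$ of diameter less than one, $\widehat J\ge\int_SJ$. The contribution of $S$ to \eqref{eq:R} is therefore at most $(\int_SJ)^{1-\delta}$. By \eqref{eq:decay}, these terms are summable over a grid when $(1-\delta)(N+\delta_0)>N$.
\end{proof}

\subsubsection{Almost periodic media}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:AP}}]
The hull $\mathscr H\subset\Omega$ is compact in the uniform norm, and each of its elements is a uniform limit of translates of any other. Supersolutions have comparable components by \eqref{eq:comp}. By Lemma~\ref{lem:iter}, the subsolutions defining $\lambda'$ may be chosen with comparable components too.

A uniform perturbation of $A$ of size $\delta$ thus changes the level of such a test function by $O(\delta)$. It follows that $\lambda^*$, $\lambda^*(\mu)$ and $\lambda'$ are constant on $\mathscr H$. Hence the almost sure relations between these quantities hold on all of $\mathscr H$. Recall also that $\lambda^*=\lim_l\lambda(l)$ on all of $\Omega$.

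Let $-\beta<\lambda<\lambda'$. Take a positive subsolution $\psi\le\one$, with comparable components, at a level above $\lambda$. For small $\delta$, every $y$ in
\[
Y=\{y:\|\tau_yA-A\|_\infty\le\delta\}
\]
satisfies $\cL[\psi(\cdot+y)]\ge\lambda\psi(\cdot+y)$. By positivity of $T$, the lower semicontinuous function $\Psi=\sup_{y\in Y}\psi(\cdot+y)$ also satisfies $\cL\Psi\ge\lambda\Psi$. Since $Y$ is relatively dense, $c\one\le\Psi\le\one$ for some $c>0$.

Given $\eps>0$, we therefore have $\cL^n\Psi\ge(\lambda-\eps)\Psi$ for large $n$. Lemma~\ref{lem:iter} and Case (a) above, applied to $\cL^n$, give
\[
\lambda-\eps\le\lambda'(\cL^n)\le\lambda^*(0;\cL^n)\le\lambda^*(0).
\]
Thus $\lambda'=\Lambda(0)$. In addition $p_\lambda\ge\Psi\ge c\one$, so the subsolutions in Lemma~\ref{lem:iter}(iii) have positive infimum. The same arguments apply to $\cL_\mu$ for $\mu\in\cI$.

Finally, let $\lambda>\Lambda(\mu)=\lambda'(\cL_\mu)$, and run the iteration for $\cL_\mu$. By Lemma~\ref{lem:iter}(iii), $p_\lambda(0;\cdot)=0$ on $\mathscr H$. Dini's theorem on $\mathscr H$ gives an $n$ for which all components of $u^n$ are everywhere less than one. Then $\cL_\mu u^n\le\lambda u^n$.

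Since $u^n(0;\cdot)$ is continuous and positive on $\mathscr H$, the function $u^n(\cdot;A)$ is almost periodic, has positive infimum, and has every period of $A$. Conversely, if $\phi$ is a supersolution of $\cL_\mu$ of this kind, then $e^{-\mu\cdot x}\phi$ is admissible for $\lambda^*(\mu)$.
\end{proof}

\subsubsection{The counterexample}

We construct a stationary positive solution $e^{-h}$ of $\cL\phi=-\phi$, together with an infinite path along which $h$ grows linearly in the number of steps. The growth of $h$ will allow a bounded subsolution at a higher level. The path uses longer and longer jumps to reach sparser and sparser regions, and this keeps $h$ finite.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:counter}}]
Put $\alpha=1000$, $\theta=1010$ and $r=1/\theta$. Let $k_0$ be a large integer.

\smallskip\noindent Step 1. The kernel.
For $j\ge k_0$, the \emph{long steps of rank $j$} are
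\[
(0,16^j,0),\qquad(0,0,4^j),\qquad(2^j,0,4^j).
\]
Write $j(\zeta)$ for the rank of a long step $\zeta$. Set $\omega(s)=\theta\min\{s,2^{k_0}\sqrt s\}$ and
\[
d(z)=\inf\Bigl\{\alpha\sum_{i=1}^qj(\zeta_i)+\omega\bigl(|z-\zeta_1-\dots-\zeta_q|\bigr)\Bigr\},
\]
where the infimum is over all finite, possibly empty, lists of long steps. Then $d$ is subadditive and $d(z)\le\omega(|z|)\le\theta|z|$.

Let $\chi(z)=3(\pi r^3)^{-1}(1-|z|/r)_+$, a probability density on $\R^3$. Define
\[
G=\chi(\cdot-e_2)+G_1,\qquad G_1(z)=\sum_\zeta e^{-(\alpha+1)j(\zeta)}\chi(z-\zeta)+\eps_0e^{-2\omega(|z|)} .
\]
On $B_r(\zeta)$ we have $d\le\alpha j(\zeta)+1$. Taking $k_0$ large and then $\eps_0>0$ small, we obtain
\begin{equation}\label{eq:Gd}
\int G_1e^d\le e^{-\theta},\qquad\int Ge^d\le e^{\theta+1}+e^{-\theta}.
\end{equation}
Put $Z=\int G\in[1,2]$ and $J(z)=G(-z)/Z$. This kernel is continuous and positive and has the stated decay. Since $J(z)\ge ce^{-C\sqrt{|z|}}$, we have $\cI=\{0\}$.

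We shall need the estimate
\begin{equation}\label{eq:vol}
\#\{g\in\Z^3:d(x-g)<10k^2\}\le Ck^{12}e^{0.45k}\qquad(x\in\R^3,\ k\ge k_0).
\end{equation}
In a representation of $x-g$ of cost less than $10k^2$, the ranks sum to at most $k^2/100$, and the remainder has length at most $Ck^4$. For every $t>0$, the number of such multisets of long steps is at most
\[
e^{tk^2/100}\prod_{j\ge1}(1-e^{-tj})^{-3}\le\exp\Bigl(\frac{tk^2}{100}+\frac{\pi^2}{2t}\Bigr).
\]
The choice $t=22/k$ proves \eqref{eq:vol}.

\smallskip\noindent Step 2. The medium.
Let $Y_0=0$. For $\nu\ge1$, let $2^j$ be the largest power of $2$ dividing $\nu$, and set $Y_\nu-Y_{\nu-1}=16^j$ if $j\ge k_0$ and $Y_\nu-Y_{\nu-1}=1$ otherwise. Then
\begin{equation}\label{eq:Y}
\omega(Y_\nu-Y_{\nu'})\ge\theta(\nu-\nu')\qquad(\nu'<\nu).
\end{equation}
Indeed, put $\ell=\nu-\nu'$. If $\ell\le2^{k_0}$, use $Y_\nu-Y_{\nu'}\ge\ell$. Otherwise $(\nu',\nu]$ contains a multiple of $2^{\lfloor\log_2\ell\rfloor}$, so that $Y_\nu-Y_{\nu'}\ge\ell^2$.

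For $k\ge k_0$ and $0\le\nu\le k$, define
\[
\gamma_{k,\nu}=\Bigl(Y_\nu+\sum_{k_0\le j<k}Y_j,\ \sum_{k_0\le j<k}4^j\Bigr)\in\Z^2,\qquad h_{k,\nu}=5k(k-1)+\theta\nu .
\]
Note that $4k^2\le h_{k,\nu}\le10k^2$ and $h_{k,k}-h_{k+1,0}=\alpha k$.

Let $(\xi_y)_{y\in\Z^2}$ be independent, uniformly distributed $2$-adic integers. A \emph{source of family $y$ and index $(k,\nu)$} is a point
\[
g=(x_1,\,y+\gamma_{k,\nu})\in\Z^3\qquad\text{with }x_1\equiv\xi_y\pmod{2^k}.
\]
We call $k$ its \emph{stage}. Set
\[
h(x)=\sup\bigl(h_{k,\nu}-d(x-g)\bigr)_+,
\]
the supremum being over all sources $g$ and their indices. A given lattice point is a source of a given index with probability $2^{-k}$. By \eqref{eq:vol} and $\log2-0.45>1/5$, for every $x$,
\begin{equation}\label{eq:prob}
\operatorname{Prob}\{d(x-g)<10k^2\text{ for some source $g$ of stage }k\}\le Ce^{-k/5}.
\end{equation}
The Borel--Cantelli lemma gives $h(0)<\infty$ almost surely. By subadditivity, $h$ is then finite everywhere and
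\[
h(x)-h(x+z)\le d(z)\le\theta|z| .
\]
Define
\[
b(x)=\int G(z)e^{h(x)-h(x+z)}\dd z,\qquad a=-b/Z .
\]
By \eqref{eq:Gd} and the Lipschitz bound on $h$, the function $a$ is bounded and Lipschitz, with deterministic constants.

The law of $a$ is invariant under $\Z^3$. It is ergodic, because translations in the last two coordinates act on $(\xi_y)$ as a Bernoulli shift. Translating $a$ by an independent uniform vector in $[0,1)^3$ gives (E) and changes neither eigenvalue, so we ignore this translation below.

By construction $\cL e^{-h}=-e^{-h}$. Hence $\lambda^*\le-1$. Since $\cI=\{0\}$, Theorem~\ref{thm:main}(ii) gives $\Lambda(0)=\lambda^*$.

\smallskip\noindent Step 3. A path on which $h$ is known.
Let $x_k\in[0,2^k)$ be the residue of $\xi_0$ modulo $2^k$, and put $g_{k,\nu}=(x_k,\gamma_{k,\nu})$. Order these points lexicographically in $(k,\nu)$. Within a stage, consecutive points differ by $e_2$ or by a long step $(0,16^j,0)$. The difference $g_{k+1,0}-g_{k,k}$ is a long step of rank $k$. We claim that almost surely
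\begin{equation}\label{eq:path}
h(g_{k,\nu})=h_{k,\nu}\qquad\text{for all large $k$ and all }\nu .
\end{equation}
The inequality $\ge$ is clear.

First let $g,g'$ be sources of the same family, with indices $(k,\nu)$ and $(k',\nu')$. We show that $d(g'-g)\ge h_{k,\nu}-h_{k',\nu'}$, using that long steps have nonnegative coordinates.
\begin{itemize}
\item If $k'=k$, only $\nu'<\nu$ matters. The second coordinate of $g'-g$ is $-(Y_\nu-Y_{\nu'})$, so \eqref{eq:Y} applies.
\item If $k'<k$, the third coordinate of $g'-g$ is at most $-4^{k-1}$. Hence $d(g'-g)\ge\omega(4^{k-1})\ge\theta2^{k-1}\ge10k^2$.
\item If $k'>k$, then $h_{k,\nu}-h_{k',\nu'}\le\alpha k$, and the third coordinate of $g'-g$ is at least $4^k$. Long steps whose ranks sum to less than $k$ contribute at most $4^{k-1}$ to this coordinate. Hence $d(g'-g)\ge\min\{\alpha k,\omega(4^{k-1})\}=\alpha k$.
\end{itemize}
So the family $y=0$ cannot violate \eqref{eq:path}.

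A source $g$ of another family, of stage $k'$, can violate \eqref{eq:path} at $g_{k,\nu}$ only if $k'>k/2$ and $d(g_{k,\nu}-g)<10k'^2$. The other families are independent of $\xi_0$, so by \eqref{eq:prob} this has probability at most $Ce^{-k/10}$. These bounds are summable over $(k,\nu)$, which proves \eqref{eq:path}.

\smallskip\noindent Step 4. A bounded subsolution.
Start the path at a stage $k_1$ from which \eqref{eq:path} holds. Let $v$ equal a constant $v_g>0$ on the ball $B_{r/4}(g)$ around each path point $g$, and let $v=0$ elsewhere. Set $v_g=1$ at the first point. If $g'$ follows $g$, set
\[
\frac{v_{g'}}{v_g}=\begin{cases}e^{6-\theta},&g'-g=e_2,\\ e^{\theta+6+(\alpha+1)j},&g'-g\text{ is a long step of rank }j.\end{cases}
\]
Let $x\in B_{r/4}(g)$. The definition of $\chi$ gives
\[
\int_{B_{r/4}(g')}\chi\bigl(y-x-(g'-g)\bigr)\dd y\ge\frac1{32}.
\]
If $g'-g=e_2$, then $h(g')=h(g)+\theta$. So $h(x)-h(x+z)\le\frac32-\theta$ for $z\in B_r(e_2)$, and \eqref{eq:Gd} gives $b(x)+e^{-\theta}\le7e^{-\theta}$. If $g'-g$ is a long step, \eqref{eq:Gd} gives $b(x)+e^{-\theta}\le e^{\theta+2}$. Since $e^6/32>12$, in both cases
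\[
\int G(z)v(x+z)\dd z\ge\bigl(b(x)+e^{-\theta}\bigr)v(x).
\]
This is trivial outside the balls. Thus $\cL v\ge(-1+e^{-\theta}/Z)v$ on $\R^3$.

It remains to show that $v$ is bounded. Among the first $\nu$ steps of a stage, at most $\nu2^{-j}$ are long steps of rank $j$. Each of them increases $\log v$ by at most $3\theta j$ more than a step $e_2$ does. We may assume that $3\theta\sum_{j\ge k_0}j2^{-j}\le1$. Then
\begin{gather*}
\log(v_{g_{k,\nu}}/v_{g_{k,0}})\le(7-\theta)\nu\le0,\\
\log(v_{g_{k+1,0}}/v_{g_{k,0}})\le(7-\theta)k+\theta+6+(\alpha+1)k=1016-2k\le0 .
\end{gather*}
Hence $v\le1$, and Lemma~\ref{lem:iter}(ii)--(iii) gives $\lambda'\ge-1+e^{-\theta}/2$.
\end{proof}

\section{Noncooperative KPP dynamics}\label{sec:dyn}

\subsection{Main results}

Define the closed convex set
\[
\cW=\{c\in\R^N:\mu\cdot c\le\Lambda(\mu)\text{ for all }\mu\in\R^N\}.
\]
It is empty if $\Lambda(0)<0$, and it may be unbounded when the kernels have heavy tails.

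\begin{theorem}\label{thm:spread}
Assume (J), (A), (E) and (Q). For almost every $A$, the following statements hold for every solution of \eqref{eq:KPP} with continuous, compactly supported initial datum $u_0\ge0$, $u_0\not\equiv0$.
\begin{enumerate}
\item[(i)] For every compact set $F$ disjoint from $\cW$,
\[
\lim_{t\to\infty}\max_i\max_{x\in tF}u_i(t,x)=0 .
\]
\item[(ii)] Suppose that $\Lambda(0)>0$. Then $\inte\cW\neq\varnothing$. There is a positive continuous stationary field $\psi$, independent of $u_0$, such that for every compact $F\subset\inte\cW$,
\[
\liminf_{t\to\infty}\min_i\min_{x\in tF}\frac{u_i(t,x)}{\psi_i(x)}\ge1 .
\]
\end{enumerate}
If $A$ is almost periodic, the conclusions hold for $A$ itself, and $\inf_{i,x}\psi_i(x)>0$.
\end{theorem}

If $\lambda^*>0$, then $0\in\inte\cW$, and the extent of $\cW$ along a unit vector $e$ is the Freidlin--G\"artner speed $\inf_{\mu\cdot e>0}\Lambda(\mu)/(\mu\cdot e)$. Theorem~\ref{thm:spread} therefore contains \cite[Theorem~5.4]{VX}. In an ergodic medium $\psi$ need not be bounded away from zero, since the habitat may contain arbitrarily large hostile regions.

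\subsection{Proofs}

\subsubsection{Auxiliary results}

System \eqref{eq:KPP} is a locally Lipschitz differential equation in the space of bounded continuous functions, and it preserves nonnegativity. Since $\partial_tu_i\le(\cL u)_i-q_0u_i^2$, solutions are bounded by those of $\dot y=\|T\|y-q_0y^2$. They are thus global, and eventually bounded by $M_0=1+\|T\|/q_0$. Moreover,
\begin{equation}\label{eq:lin}
e^{-Ct}e^{tT}u_0\le u(t)\le e^{t\cL}u_0,
\end{equation}
where $C$ depends on a bound for $u$. In particular, $u(t)>0$ everywhere for $t>0$.

The next lemma is a version of the component estimates of Girardin \cite{Gi} and of Vo and Xin \cite[Lemma~5.9]{VX}.

\begin{lemma}\label{lem:coop}
There is $g>0$, independent of $u_0$, such that for all large $t$,
\begin{equation}\label{eq:lower}
\partial_tu_i\ge(\cL u)_i-g\,u_i^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\le M_0\one$ from time $t-1$ on, and put $U(s)=e^{sT}u(t-1)$. By \eqref{eq:lin}, $cU(1)\le u(t)\le U(1)$, with $c>0$ independent of $u_0$. Each $U_j(s)(x)$ is a power series in $s$ with nonnegative coefficients. The Cauchy--Schwarz inequality gives
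\[
U_j(1)^2\le U_j(\tfrac12)\,U_j(2)\le CU_j(\tfrac12).
\]
Also $U(1)\ge(2^mm!)^{-1}P^mU(\frac12)$, so $U_j(\frac12)\le CU_i(1)$. Hence $u_j(t)\le Cu_i(t)^{1/2}$ for all $i,j$, which bounds the competition term.
\end{proof}

\subsubsection{Spreading}

For the lower bound we use the logarithmic scaling of Evans and Souganidis \cite{ES} with perturbed test functions, as in \cite{BN,LZ}. The subsolutions of Theorem~\ref{thm:main}(iii) serve as correctors.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:spread}}]
We fix $A$ outside a null set, so that two countable families of test functions exist. The first consists of supersolutions for a countable dense subset of $\{(\mu,\lambda):\Lambda(\mu)<\lambda\}$. The second consists of the subsolutions of Theorem~\ref{thm:main}(iii) for all $\cL^n$ and all rational $\mu$ and $\lambda<\Lambda_n(\mu)$. In the almost periodic case, Theorem~\ref{thm:AP} provides them for $A$ itself.

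\smallskip\noindent Step 1. The upper bound.
Let $c\notin\cW$. Choose $(\mu,\lambda)$ from the dense set with $\Lambda(\mu)<\lambda<\mu\cdot c$, and let $\phi$ be the corresponding supersolution. Since $u_0\le C\phi$, expanding $e^{tT}$ in \eqref{eq:lin} gives
\[
u_i(t,x)\le Ce^{\lambda t}\phi_i(x)=C\exp\bigl(\lambda t-\mu\cdot x+o(|x|)\bigr).
\]
This tends to zero uniformly for $x/t$ near $c$. Compactness proves (i).

\smallskip\noindent Step 2. Preparation for the lower bound.
Assume $\Lambda(0)>0$. By Theorem~\ref{thm:main}(i), the function $c\mapsto\inf_\mu(\Lambda(\mu)-\mu\cdot c)$ is finite and concave. By convex duality its supremum is $\Lambda(0)$. It is therefore positive exactly on $\inte\cW$, and this set is nonempty.

Fix $c\in\inte\cW$. There are $n$ and $\kappa>0$ such that
\begin{equation}\label{eq:gap}
\Lambda_n(\mu)-\mu\cdot c\ge\kappa(1+|\mu|^2)\qquad\text{for all }\mu .
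\end{equation}
Otherwise, for each $n$, some $\mu_n$ violates \eqref{eq:gap} with $\kappa=1/n$. The exponential bound in Theorem~\ref{thm:main}(i) is uniform in $n$, so $(\mu_n)$ is bounded. By \eqref{eq:trunc}, a limit point satisfies $\Lambda(\mu)\le\mu\cdot c$, a contradiction.

A time shift does not affect (ii). We may thus assume that $u(0)>0$ and that \eqref{eq:lower} holds for all $t\ge0$. Define the lower semicontinuous function
\[
V(t,x)=\liminf_{R\to\infty,\ (s,y)\to(t,x)}R^{-1}\log\min_iu_i(Rs,Ry)\le0,\qquad t>0.
\]
By (J), the $k$-fold convolution of $J_i$ with $u_i(0)$ is at least $c_1^{k+1}$ on $\overline B_{kr_0/2}$, for some $c_1>0$. Keep only the term $k=\lceil2|x|/r_0\rceil$ of $e^{tT}$ in \eqref{eq:lin}, and use $(c_1t)^k/k!\ge\exp(-k^2/(c_1t))$. This gives
\begin{equation}\label{eq:crude}
V(t,x)\ge-C\bigl(t+|x|^2/t\bigr).
\end{equation}

\smallskip\noindent Step 3. The identity $V(1,c)=0$.
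For $\eta>0$ and large $M$, let
\[
\varphi(t,x)=-M\frac{|x-ct|^2}t-\frac\eta{2-t},\qquad0<t<2 .
\]
We claim that $V\ge\varphi$. Suppose not. By \eqref{eq:crude}, $V-\varphi$ is positive for $t$ near $0$ or $2$ and for large $|x|$. So it has a negative minimum at some $(\bar t,\bar x)$, and $V(\bar t,\bar x)<0$. Put $\mu=-\nabla\varphi(\bar t,\bar x)$. If $4M\kappa\ge1$, a direct computation and \eqref{eq:gap} give
\begin{equation}\label{eq:strict}
\partial_t\varphi(\bar t,\bar x)\le\mu\cdot c+\frac{|\mu|^2}{4M}\le\Lambda_n(\mu)-\kappa .
\end{equation}
Subtracting a quadratic from $\varphi$, we make the minimum strict without changing the first derivatives there.

Take rational $\mu'$ and $\lambda<\Lambda_n(\mu')$. Let $\psi$ satisfy $\cL^n_{\mu'}\psi\ge\lambda\psi$ and $\log\psi_i=o(|x|)$. Minimize
\[
R^{-1}\log\frac{u_i(Rt,Rx)}{\psi_i(Rx)}-\varphi(t,x)
\]
over $i$ and a small closed ball around $(\bar t,\bar x)$. Along a sequence $R\to\infty$, the minimizing index $i$ is fixed and the minimizers $(t_R,x_R)$ tend to $(\bar t,\bar x)$. Moreover $R^{-1}\log u_i(Rt_R,Rx_R)\to V(\bar t,\bar x)<0$, so $u_i(Rt_R,Rx_R)\to0$.

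At $(t,x)=(Rt_R,Rx_R)$, minimality gives $\partial_tu_i/u_i=\partial_t\varphi(t_R,x_R)$ and $u_j/u_i\ge\psi_j/\psi_i$. It also gives, uniformly for $|z|\le n$,
\[
\frac{u_i(t,x-z)}{u_i(t,x)}\ge e^{\mu\cdot z-o(1)}\,\frac{\psi_i(x-z)}{\psi_i(x)} .
\]
Insert these relations into \eqref{eq:lower}, with $\cL$ replaced by the smaller operator $\cL^n$. In the limit,
\[
\partial_t\varphi(\bar t,\bar x)+\beta\ge e^{-n|\mu-\mu'|}(\lambda+\beta).
\]
The function $\Lambda_n$ is finite and convex, hence continuous. Letting $\mu'\to\mu$ and $\lambda\to\Lambda_n(\mu)$ contradicts \eqref{eq:strict}.

Thus $V(1,c)\ge-\eta$ for every $\eta>0$, and $V(1,c)=0$. By compactness, for every compact $F'\subset\inte\cW$,
\begin{equation}\label{eq:subexp}
\min_i\min_{x\in tF'}u_i(t,x)\ge e^{-o(t)} .
\end{equation}

\smallskip\noindent Step 4. Conclusion.
Now choose $n$ and a rational $\kappa>0$ with $2\kappa<\Lambda_n(0)$. Let $\psi$ be the stationary field with $\cL^n\psi\ge2\kappa\psi$, multiplied by a constant so that $g\psi_i^{1/2}\le\kappa$. It does not depend on $u_0$ or $F$.

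Choose $\sigma>0$ with $F'=F+\overline B_{2\sigma}\subset\inte\cW$, and let $\eta>0$ be small. For $x_0\in tF$ and $s_0=(1-\eta)t$, we then have $B_{\sigma t}(x_0)\subset s_0F'$. The function $v(s,x)=e^{\kappa(s-t)}\psi(x)$ satisfies
\[
\partial_sv_i\le(\cL^nv)_i-gv_i^{3/2}\qquad(s\le t).
\]
By \eqref{eq:subexp}, $v(s_0)\le u(s_0)$ on $B_{\sigma t}(x_0)$ for large $t$, uniformly in $x_0$. Hence $D=(v-u)_+$ satisfies $D(s_0,x)\le Ce^{|x-x_0|-\sigma t}\one$.

By \eqref{eq:lower}, for each $x$ we have $\partial_sD\le(\cL^n+\beta)D$ for almost every $s\in[s_0,t]$. The kernels of $\cL^n$ have compact support, so
\[
(\cL^n+\beta)\bigl[e^{|\cdot-x_0|}\one\bigr]\le C_ne^{|\cdot-x_0|}\one .
\]
Iterating the integrated inequality for $D$ gives $D(t,x_0)\le Ce^{(C_n\eta-\sigma)t}\one$. For $\eta\le\sigma/(2C_n)$, we conclude that
\[
u_i(t,x_0)\ge\psi_i(x_0)-Ce^{-\sigma t/2}.
\]
Since $\psi_i(x_0)\ge e^{-o(t)}$ uniformly for $x_0\in tF$, part (ii) follows.
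\end{proof}

\end{document}
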